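# Bosonization of the compressible quantum Hall edge from the Coulomb Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the magnetoplasmon and acoustic modes of a compressible quantum Hall edge from the Coulomb Hamiltonian of the lowest Landau level. We give error bounds and assume nothing about the local correlations. Let $\epsilon$ be the ratio of the magnetic length to the edge width. In a smooth random potential of relative strength $\eta$, with $\epsilon\ll\eta\ll1$, we prove that the multi-time correlations of any finite set of modes converge to those of independent bosons with the frequencies of Aleiner and Glazman. The mean error is of order $(\eta+\epsilon/\eta)^{1/2}$. The linear response obeys the same bound up to temperatures of the order of the Coulomb energy of neighboring electrons. Without the random potential, we prove independent propagation for waves of small finite amplitude. The strong mode coupling proposed by Han and Thouless is therefore absent in the wide-edge limit.

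## I. Introduction

Under smooth confinement, electrostatics spreads the edge of a quantum Hall sample into a compressible strip whose width $a$ is many magnetic lengths $\ell$ [1]. Aleiner and Glazman [2], called AG below, found from classical hydrodynamics that the strip carries infinitely many branches of density waves. One is the edge magnetoplasmon. The others are slower acoustic modes, later reported in time-resolved transport [3]. It is natural to quantize each branch as a chiral boson, as Wen did for a sharp edge [4].

Whether the electrons behave this way is a many-body question. The lowest Landau level has no kinetic energy, so the strip is strongly correlated and its ground state is unknown. Han and Thouless [5] quantized the hydrodynamic theory and tested it against the Heisenberg equation for the density. Two linearizations gave conflicting answers. They argued for the one in which the modes are strongly coupled and the acoustic branches are suppressed.

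Conti and Vignale [6] obtained independent bosons by replacing commutators with their averages in a translation-invariant state, and later built an elastic theory [7]. Han [8] took stable modes as an ansatz and left open whether the terms dropped by the random phase approximation matter. Damping has since been studied hydrodynamically [9]. None of these works bounds the neglected terms.

The rigorous results known to us address other questions. They justify the static electrostatic profile [10], or derive a drift equation from Hartree theory [11]. Rigorous treatments of quantum collective modes require weak coupling on a lattice [12] or a Fermi gas in the mean-field regime [13]. Here the unknown correlation energy exceeds the energy of one edge quantum by a factor of order $(a/\ell)^3$, so energy estimates alone cannot resolve a quantum.

We get around this by bounding the error in the equation of motion in terms of the excitation energy above the *exact* equilibrium state. The argument uses the algebra of projected densities [14] and a finite form of the Bogoliubov inequality, related to the sum-rule treatment of edge waves in Ref. [15]. Two further ideas come from elsewhere. One is to compare free energies by transporting the particles and estimating the resulting commutator [16]. The other is to control the second derivative of a free energy by averaging over a weak field [17].

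In Sec. II we define the hydrodynamic modes. In Sec. III we state and prove the microscopic results. Section IV discusses their consequences and limits. Two appendices contain the supporting estimates.

## II. Hydrodynamic approach to the edge modes

The sample is a periodic rectangle with sides $L_x,L_y$ and area $A$. Lengths are measured in units of $a$, energies in units of $e^2/\kappa a$ with $\kappa$ the dielectric constant, and $\hbar=k_B=1$. We write $e_k=e^{ik\cdot r}$ and $f=\sum_k f_ke_k$. The Coulomb operator $V*$ multiplies $f_k$ by $V_k=2\pi/|k|$. The charging energy $V_0$ is any positive number.

For a local filling factor $0\le\nu\le1$, the electrostatic energy is

$$\mathcal E[\nu]=\tfrac12D(\nu)+\int U\nu+\text{const},\qquad D(\nu)=\int\nu\,V*\nu. \tag{2.1}$$

The confining potential $U$ is smooth and includes the chemical potential. By strict convexity there is a unique minimizer $\nu_0$. The screened potential $\zeta=U+V*\nu_0$ is continuous and belongs to the Sobolev space $H^1$. Minimality gives $\nu_0=0$ where $\zeta>0$ and $\nu_0=1$ where $\zeta<0$. The compressible region is $\Sigma=\{\zeta=0\}$. We fix the constant so that

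$$\mathcal E[\nu]=\tfrac12D(\nu-\nu_0)+\int\zeta\,(\nu-\nu_0). \tag{2.2}$$

Both terms are nonnegative.

Let $\{f,g\}=(f_xg_y-f_yg_x)/2\pi$. The drift equation is $\partial_t\nu=\{\nu,U+V*\nu\}$. Its linearization is $\frac{d}{dt}\int f\,\delta\nu=\int(\mathcal Kf)\,\delta\nu$, where

$$\mathcal Kf=V*\{f,\nu_0\}-\{f,\zeta\}. \tag{2.3}$$

We also set $\Omega(f,g)=\int\nu_0\{f,g\}$. A *family of modes* is a finite set of smooth functions $f_\alpha$ and frequencies $\omega_\alpha>0$ with

$$|\mathcal Kf_\alpha+i\omega_\alpha f_\alpha|\le C|\zeta|,\qquad \Omega(f_\alpha,\bar f_\beta)=i\delta_{\alpha\beta},\qquad \Omega(f_\alpha,f_\beta)=0. \tag{2.4}$$

Thus the eigenvalue equation has to hold exactly only in $\Sigma$.

Section III applies to any family of modes, in any geometry. For a Hall bar, $U$ depends only on $y$, and we take $\nu_0$ nonconstant. We allow two kinds of profile.

**(a)** $\nu_0$ is smooth. This includes any smooth profile held by a neutralizing background, $U=-V*\nu_0$.

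**(b)** $\nu_0$ is continuous and has the square-root edges of Ref. [1]. Precisely, $\Sigma$ consists of finitely many disjoint strips $y_1\le y\le y_2$ of positive width. On each, $\nu_0'\sqrt{(y-y_1)(y_2-y)}$ is smooth up to the boundary. Outside them, $|\zeta|\ge c\,\mathrm{dist}(y,\Sigma)^{3/2}$ with $c>0$.

**Proposition 1.** *In both cases, for every nonzero wavevector $q$ along the bar, the equation*

$$\omega\varphi(y)=-\frac q\pi\int\sum_{n\in\mathbb Z}K_0\big(|q||y-y'+nL_y|\big)\,\nu_0'(y')\,\varphi(y')\,dy' \tag{2.5}$$

*has infinitely many positive eigenvalues. Any finite set of them, at one or several $q$, gives a family of modes with $f_\alpha=e^{iqx}\varphi_\alpha(y)$ on $\Sigma$.*

Equation (2.5) is the AG equation with periodic images. The proof is in Appendix A.

Fix a family of modes. Let $\mathcal M$ be the space of real functions $f=\sum_\alpha(z_\alpha f_\alpha+\bar z_\alpha\bar f_\alpha)$, and let $J$ act on it by $z_\alpha\mapsto-i\omega_\alpha z_\alpha$. Define

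$$Q(f)=-\Omega(f,Jf)=2\sum_\alpha\omega_\alpha|z_\alpha|^2,\qquad N(f)=\sum_\alpha|z_\alpha|^2\coth\frac{\omega_\alpha}{2T}. \tag{2.6}$$

## III. Microscopic approach to the edge modes

### A. Hamiltonian and results

Put $\epsilon=\ell/a$ and $h=2\pi\epsilon^2$. The lowest Landau level has an integer number $M=A/h$ of orbitals. On its fermionic Fock space, let $\psi(r)$ be the projected field and define

$$\hat\nu(r)=h\,\psi^\dagger(r)\psi(r),\qquad X(f)=h^{-1}\int f\,(\hat\nu-\nu_0),\qquad \hat{\mathcal E}=\mathcal E[\hat\nu].$$

The operator $X(f)$ counts excess electrons with weight $f$. The Hamiltonian is

$$H=h^{-2}\hat{\mathcal E}+h^{-1}X(W). \tag{3.1}$$

This is the exact projected Coulomb Hamiltonian in the external potential $(U+W)/h$. Normal ordering would only redefine the chemical potential.

Write $\bar k=1+|k|$ and $\|W\|_*=\sum_k\bar k^2|W_k|$. The random potential is

$$W=\eta\xi,\qquad \xi=\sum_k\bar k^{-5}\xi_ke_k,\qquad \epsilon\le\eta\le1,\qquad \Delta\equiv\eta+\epsilon/\eta. \tag{3.2}$$

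The $\xi_k$ are standard Gaussians, independent apart from $\xi_{-k}=\bar\xi_k$. Their average is denoted by $\mathbb E$. All moments of $\|\xi\|_*$ are finite, and $\Delta\ge2\sqrt\epsilon$.

Brackets $\langle\cdot\rangle$ without a subscript refer to the Gibbs state $\varrho_T$ of $H$. At $T=0$ this means the limit $T\to0$. Throughout, $T\le1/\epsilon$, which is $e^2/\kappa\ell$ in ordinary units. Set

$$\Phi(f)=X(f)-\langle X(f)\rangle,\qquad \Phi(f,t)=e^{iHt}\Phi(f)e^{-iHt}.$$

We take $\epsilon$ small. Constants may depend on the electrostatic data, the modes and the test functions. They do not depend on $\epsilon$, $\eta$, $T$, time, $W$ or the state.

**Theorem 1 (bosonization).** *Fix $T_0$ and $u_1,\dots,u_m\in\mathcal M$, and put $v_j=e^{t_jJ}u_j$. There is a constant $C$ such that, for $0\le T\le T_0$ and all times,*

$$\mathbb E\left|\Big\langle e^{i\Phi(u_1,t_1)}\cdots e^{i\Phi(u_m,t_m)}\Big\rangle-\exp\Big[\frac i2\sum_{j<l}\Omega(v_j,v_l)-\frac12N\Big(\sum_jv_j\Big)\Big]\right|\le C\Big(1+\max_j|t_j|\Big)\Delta^{1/2}. \tag{3.3}$$

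The exponential is the exact value for free bosons with Hamiltonian $\sum_\alpha\omega_\alpha a_\alpha^\dagger a_\alpha$, with $a_\alpha$ in place of $\Phi(f_\alpha)$.

**Theorem 2 (linear response).** *For every smooth real probe $g$ and $0\le T\le1/\epsilon$,*

$$\mathbb E\sup_{|t|\le t_0}\Big|\big\langle i[\Phi(f_\alpha,t),X(g)]\big\rangle-e^{-i\omega_\alpha t}\,\Omega(f_\alpha,g)\Big|\le C\big(\Delta+t_0\Delta^{1/2}\big). \tag{3.4}$$

**Theorem 3 (clean sample).** *Prepare the Gibbs state with $W=\lambda g$, where $g$ is smooth and real and $0<\lambda\le1$. Let it evolve with $W=0$. Then*

$$\frac h\lambda\langle X(f_\alpha)\rangle_t=\frac i{\omega_\alpha}\Omega(f_\alpha,g)\,e^{-i\omega_\alpha t}+O\big((\lambda+\epsilon/\lambda)(1+|t|)\big). \tag{3.5}$$

It suffices to prove these for $T>0$. The bounds are uniform, so $T=0$ follows by taking the limit, using Fatou's lemma in (3.3) and (3.4).

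### B. Commutators and static response

For any state $\varrho$, put $\Lambda=\langle\hat{\mathcal E}\rangle_\varrho+C_0\epsilon$. We show in Appendix B that $0\le\hat\nu(r)\le1+C\epsilon$. Hence, by (2.2), a suitable $C_0$ gives

$$\Lambda\ge\epsilon+\tfrac12\langle D(\hat\nu-\nu_0)\rangle_\varrho+\int|\zeta|\,\big|\langle\hat\nu\rangle_\varrho-\nu_0\big|. \tag{3.6}$$

Write $d_fO=ih^{-1}[X(f),O]$. The following facts are also proved in Appendix B.

**Lemma.** *For smooth real $f$, $j=1,2$, and every state,*

$$\|\hat{\mathcal E}\|+\|d_f^j\hat{\mathcal E}\|\le C,\qquad \|d_f^j\,hX(W)\|\le C\|W\|_*, \tag{3.7}$$

$$\langle i[X(f),X(W)]\rangle_\varrho=\Omega(f,W)+O(\|W\|_*\Lambda^{1/2}). \tag{3.8}$$

*If $f\in\mathcal M$, then also*

$$\langle d_f\hat{\mathcal E}\rangle_\varrho=-h\langle X(Jf)\rangle_\varrho+O(\Lambda),\qquad \langle d_f^2\hat{\mathcal E}\rangle_\varrho=Q(f)+O(\Lambda^{1/2}). \tag{3.9}$$

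*Finally, there is a state with $\Lambda\le C\epsilon$.*

Let $F$ be the equilibrium free energy and $S$ the entropy. The excess free energy

$$\mathcal F(\varrho)=\langle H\rangle_\varrho-TS(\varrho)-F$$

is nonnegative, convex and conserved in time. It vanishes at $\varrho_T$.

By (3.6), $|h\langle X(W)\rangle_\varrho|\le C\|W\|_*\Lambda^{1/2}$. The last part of the Lemma then gives $h^2F\le C(\epsilon+\|W\|_*^2)$. Also $h^2TS\le h^2TM\ln2\le C\epsilon$. Therefore every state satisfies

$$\Lambda\le C\big(h^2\mathcal F(\varrho)+\epsilon+\|W\|_*^2\big). \tag{3.10}$$

In equilibrium $\langle d_fH\rangle=0$. Inserting (3.8)–(3.10), we find for $f\in\mathcal M$ and every $W$

$$h\langle X(Jf)\rangle=\Omega(f,W)+\delta(W),\qquad |\delta(W)|\le C(\epsilon+\|W\|_*^2). \tag{3.11}$$

*Proof of Theorem 3.* Equation (3.11), extended by linearity to $f_\alpha$, gives (3.5) at $t=0$. Initially $\Lambda\le C(\epsilon+\lambda^2)$, and evolution with $W=0$ conserves $\Lambda$. By (3.9),

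$$\frac d{dt}\langle X(f_\alpha)\rangle_t=-i\omega_\alpha\langle X(f_\alpha)\rangle_t+O(\Lambda/h).$$

Integration gives (3.5). ∎

### C. Equation of motion of a single quantum

The error $\Lambda/h$ above is at least of order $1/\epsilon$, whereas one quantum has amplitude of order one. We need a finer bound on

$$R_f=i[H,\Phi(f)]-\Phi(Jf),$$

which contains everything that the free-boson theory omits.

**Proposition 2.** *Let $f\in\mathcal M$ and $0<s\le1/\epsilon$. There is a random variable $Y_s\ge0$, with $\mathbb EY_s\le C$ uniformly in $s$, such that for all states $\varrho$*

$$|\langle R_f\rangle_\varrho|\le\frac{2\mathcal F(\varrho)}s+s\,\Delta\,Y_s. \tag{3.12}$$

*Proof.* Put $\phi=Jf$ and $Q=Q(f)$. Let $F(u)$ be the free energy of $H+uX(\phi)$, so that $F'(0)=\langle X(\phi)\rangle$. Define

$$G=F(0)+sF'(0)-\tfrac12s^2Q-F(s).$$

We first bound $R_f$ by $G$. The displaced states $\varrho_u=e^{-iuX(f)}\varrho\,e^{iuX(f)}$ all have the same entropy, and $\frac d{du}\langle O\rangle_u=h\langle d_fO\rangle_u$. By (3.7) and $hs\le2\pi\epsilon$, we have $\Lambda(\varrho_u)\le C\Lambda(\varrho)$ for $0\le u\le s$. Equations (3.7)–(3.10) and Taylor's formula give

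$$\langle H\rangle_s=\langle H\rangle_\varrho-s\langle i[H,X(f)]\rangle_\varrho+\tfrac12s^2Q+O(s^2\theta),$$

$$\langle X(\phi)\rangle_s=\langle X(\phi)\rangle_\varrho-sQ+O(s\theta),$$

where $\theta=h\mathcal F(\varrho)^{1/2}+\epsilon^{1/2}+\|W\|_*$. Using $\varrho_s$ as a trial state for $F(s)$, we obtain

$$s\langle R_f\rangle_\varrho\le\mathcal F(\varrho)+G+Cs^2\theta.$$

Now $Cs^2h\mathcal F^{1/2}\le\mathcal F+C's^4h^2$ and $s^2h^2\le C\epsilon^2$. Hence

$$s\langle R_f\rangle_\varrho\le2\mathcal F(\varrho)+G+Cs^2(\epsilon^{1/2}+\|W\|_*)\equiv2\mathcal F(\varrho)+s^2\Delta\,Y_+. \tag{3.13}$$

The variable $Y_+$ does not depend on $\varrho$. Taking $\varrho=\varrho_T$, for which $\langle R_f\rangle=\mathcal F=0$, shows that $Y_+\ge0$. So it is enough to bound the signed mean of $G$.

Adding $uX(\phi)$ to $H$ replaces $W$ by $W+uh\phi$. Equation (3.11), with $\Omega(f,\phi)=-Q$, gives

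$$G=\int_0^s[F'(0)-F'(u)-uQ]\,du=h^{-1}\int_0^s[\delta(W)-\delta(W+uh\phi)]\,du.$$

The replacement shifts the Gaussian field $\xi$ by $\tau\phi$, with $\tau=uh/\eta\le2\pi$. Since $\phi$ is smooth, the shifted law has a density $p_\tau$ relative to the original one, and

$$\mathbb E(p_\tau-1)^2=\exp\Big(\tau^2\sum_k\bar k^{10}|\phi_k|^2\Big)-1\le C\tau^2.$$

By the Schwarz inequality and (3.11),

$$\big|\mathbb E[\delta(W)-\delta(W+uh\phi)]\big|=\big|\mathbb E[(1-p_\tau)\,\delta(W)]\big|\le C\tau(\epsilon+\eta^2)=Cuh\Delta.$$

Thus $|\mathbb EG|\le Cs^2\Delta$ and $\mathbb EY_+\le C$. The same argument for $-f$ gives a variable $Y_-$, and we take $Y_s=Y_++Y_-$. ∎

*Proof of Theorem 2.* Let $f\in\mathcal M$. Take $\varrho=e^{-iuX(g)}\varrho_Te^{iuX(g)}$ with $u=s\Delta^{1/2}$. Its excess free energy has vanishing first derivative at $u=0$, so (3.7) gives $\mathcal F(\varrho)\le Cu^2(1+\|W\|_*)$. This bound persists under time evolution.

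Apply (3.12) at time $t$, divide by $u$, and let $s\to0$ along a sequence. Then

$$\sup_t\big|\langle[X(g),R_f(t)]\rangle\big|\le C\Delta^{1/2}\big(1+\|W\|_*+\liminf Y_s\big).$$

By Fatou's lemma the right side has mean at most $C\Delta^{1/2}$. By linearity the same holds for $f_\alpha$. Now integrate the exact equation

$$\partial_t\Phi(f_\alpha,t)=-i\omega_\alpha\Phi(f_\alpha,t)+R_{f_\alpha}(t)$$

inside the commutator with $X(g)$. By (3.8) and (3.10), the initial value is $\Omega(f_\alpha,g)$ with mean error $O(\Delta)$. ∎

### D. Proof of Theorem 1

Choose $s=\Delta^{-1/2}$, which is allowed because $\Delta\ge2\sqrt\epsilon$. Let $Y$ be $1+\|\xi\|_*$ plus the sum of the $Y_s$ over a basis of $\mathcal M$. Then $\mathbb EY\le C$. For $f,g$ in a bounded subset of $\mathcal M$, both Hermitian operators

$$Z=R_f,\qquad Z=i[\Phi(f),\Phi(g)]-\Omega(f,g)$$

satisfy, in every state,

$$|\langle Z\rangle_\varrho|\le C\Delta^{1/2}\big(\mathcal F(\varrho)+Y\big). \tag{3.14}$$

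The first case is (3.12). The second follows from (3.8) and (3.10).

*Matrix elements.* Call a unitary *admissible* if it is a product of a bounded number of factors of the form $e^{i\Phi(f)}$, with $f$ in a bounded subset of $\mathcal M$, or $e^{iHt}$, with any real $t$.

For any $\varrho$, the function $u\mapsto\mathcal F(\varrho_u)$ is nonnegative. By (3.7) its second derivative is at most $CY$. Hence

$$\mathcal F(\varrho_1)\le\mathcal F(\varrho_1)+\mathcal F(\varrho_{-1})\le2\mathcal F(\varrho)+CY.$$

It follows that $\mathcal F(O\varrho_TO^\dagger)\le CY$ for admissible $O$.

Let $O_1,O_2$ be admissible. By polarization, $\langle O_1^\dagger ZO_2\rangle$ is a combination of the traces of $Z$ against the four positive operators

$$(O_1+i^nO_2)\,\varrho_T\,(O_1+i^nO_2)^\dagger=8p_n\tilde\varrho_n,\qquad n=0,\dots,3,$$

where the $\tilde\varrho_n$ are states. The $p_n$ sum to one, and $\sum_np_n\tilde\varrho_n$ is the equal mixture of $O_1\varrho_TO_1^\dagger$ and $O_2\varrho_TO_2^\dagger$. Mixing four states raises the mean entropy by at most $\ln4$. So $\sum_np_n\mathcal F(\tilde\varrho_n)\le CY+T_0\ln4$, and (3.14) yields

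$$|\langle O_1^\dagger ZO_2\rangle|\le C\Delta^{1/2}Y. \tag{3.15}$$

We write $\simeq$ for equality of numbers, or of all such matrix elements, up to $C\Delta^{1/2}Y$.

*Time evolution.* With $v=e^{(t-t')J}f$, Duhamel's formula gives

$$\frac d{dt'}\Big(e^{iHt'}e^{i\Phi(v)}e^{-iHt'}\Big)=i\int_0^1e^{iHt'}e^{iu\Phi(v)}R_v\,e^{i(1-u)\Phi(v)}e^{-iHt'}du.$$

By (3.15), each factor $e^{i\Phi(u_j,t_j)}$ in (3.3) can be replaced by $e^{i\Phi(v_j)}$ at a cost $C|t_j|\Delta^{1/2}Y$.

*Products.* Duhamel's formula and (3.15) also give

$$[\Phi(g),e^{i\Phi(f)}]\simeq\Omega(g,f)\,e^{i\Phi(f)}. \tag{3.16}$$

For $O(u)=e^{i\Phi(f+ug)}e^{-iu\Phi(g)}$ this implies $O'(u)\simeq\frac i2\Omega(g,f)O(u)$. Integrating, we get

$$e^{i\Phi(f)}e^{i\Phi(g)}\simeq e^{i\Omega(f,g)/2}\,e^{i\Phi(f+g)}.$$

It remains to show that $\langle e^{i\Phi(f)}\rangle\simeq e^{-N(f)/2}$.

*Occupation of the modes.* Put $a_\alpha=\Phi(f_\alpha)$, $E=e^{i\Phi(f)}$ and $\beta=1/T$. Then $[H,a_\alpha]=-\omega_\alpha a_\alpha-iR_{f_\alpha}$. The function $b(\tau)=\langle e^{\tau H}a_\alpha e^{-\tau H}E\rangle$ therefore obeys

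$$b'=-\omega_\alpha b-i\mu,\qquad \mu(\tau)=\langle e^{\tau H}R_{f_\alpha}e^{-\tau H}E\rangle.$$

The function $\mu$ is analytic and bounded in the strip $0\le\mathrm{Re}\,\tau\le\beta$. Its boundary values are $\langle R_{f_\alpha}(t)E\rangle$ and $\langle ER_{f_\alpha}(t)\rangle$, which satisfy (3.15) uniformly in $t$. By the three-lines theorem the same bound holds inside the strip.

Since $b(0)=\langle a_\alpha E\rangle$ and $b(\beta)=\langle Ea_\alpha\rangle$, we find, uniformly in $\beta$,

$$\langle Ea_\alpha\rangle\simeq e^{-\beta\omega_\alpha}\langle a_\alpha E\rangle.$$

Equation (3.16) gives $\langle[a_\alpha,E]\rangle\simeq i\bar z_\alpha\langle E\rangle$. Put $n_\alpha=(e^{\beta\omega_\alpha}-1)^{-1}$. Solving these two relations, and taking complex conjugates with $f$ replaced by $-f$, we obtain

$$\langle a_\alpha E\rangle\simeq i(1+n_\alpha)\bar z_\alpha\langle E\rangle,\qquad \langle a_\alpha^\dagger E\rangle\simeq i\,n_\alpha z_\alpha\langle E\rangle.$$

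Apply this to $uf$ for $0\le u\le1$. The result is

$$\frac d{du}\langle e^{iu\Phi(f)}\rangle\simeq-uN(f)\langle e^{iu\Phi(f)}\rangle,$$

so $\langle e^{i\Phi(f)}\rangle\simeq e^{-N(f)/2}$. Averaging $Y$ completes the proof. ∎

## IV. Discussion

Theorem 2 shows that each acoustic branch is a sharp resonance of the interacting system. Integrate (3.4) against $e^{i\omega t-\Gamma t}$ over $t>0$. The response is

$$\frac{\Omega(f_\alpha,g)}{\Gamma-i(\omega-\omega_\alpha)},$$

with mean error $O(\Delta/\Gamma+\Delta^{1/2}/\Gamma^2)$. The line therefore has its full hydrodynamic weight at any resolution $\Gamma\gg\Delta^{1/2}$. For $\eta=\sqrt\epsilon$, the lifetime is at least of order $(a/\ell)^{1/4}$ periods. A probe that couples to one mode does not excite another at leading order. Theorem 1 adds that the modes are Gaussian with Bose occupation, and are in their vacuum at $T=0$.

The strong coupling of Ref. [5] arose from assigning a value of order one to $\langle c^\dagger_{k+p}c_k\rangle$ for $p\ne0$, where $c_k$ annihilates a Landau orbital. As noted in Ref. [6], this average vanishes in a translation-invariant state. Equation (3.8) needs no such symmetry: the commutator of distinct modes is small in every low-energy state, including crystals and stripes. Equation (3.12) controls the fluctuations of the commutator as well. The separate boundary energy introduced in Ref. [5] does not enter at leading order, because $\zeta'$ vanishes at the border of the strip.

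The random potential is used only to bound the mean of $G$, which rules out typical kinks in the free energy. The condition $\epsilon\ll\eta\ll1$ means that the bare random potential is large compared with $e^2/\kappa\ell$ and small compared with the confinement. By Markov's inequality, the conclusions then hold for most individual samples. We have not proved Theorems 1 and 2 at $\eta=0$. There, Theorem 3 excludes strong coupling for amplitudes $\epsilon\ll\lambda\ll1$.

The limit is taken at fixed sample shape and for a fixed, arbitrarily large set of modes, and we do not claim that the exponents are optimal. Fractional gaps are of relative order $\epsilon$ and are not resolved. Phonons, short-range impurities and Landau level mixing are outside the model and may add damping [2,9]. Our results concern the density, so they do not determine the tunneling exponent, which requires the electron operator.

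## Appendix A: Regularity of the modes

Let $V_q$ be convolution with $2\sum_nK_0(|q||y+nL_y|)$. Its Fourier multiplier is $2\pi(q^2+k_y^2)^{-1/2}$. Since $\nu_0'\in L^{3/2}$ and $H^{1/2}$ embeds compactly in $L^6$, the operator

$$\mathcal A_q=-\frac q{2\pi}V_q^{1/2}\,\nu_0'\,V_q^{1/2}$$

is compact and self-adjoint. By periodicity $-q\nu_0'$ is positive on some interval, so $\mathcal A_q$ has infinitely many positive eigenvalues.

For an eigenvector $u$, the function $\varphi=V_q^{1/2}u$ solves (2.5). It lies in every $L^p$ with $p<\infty$, and is then bounded by (2.5). Take $f=e^{iqx}\tilde\varphi(y)$, with $\tilde\varphi=\varphi$ on $\Sigma$.

For two modes with the same $q$, we have $\Omega(f_\alpha,\bar f_\beta)=iL_x\omega_\alpha(u_\beta,u_\alpha)$. Orthogonal eigenvectors can thus be normalized as in (2.4). For opposite wavevectors, $\Omega(f_\alpha,f_\beta)=0$ because $\bar u_\beta$ is an eigenvector of $\mathcal A_q$ with negative eigenvalue. All other pairings vanish on integration over $x$.

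It remains to choose a smooth $\tilde\varphi$ for which

$$\mathcal R=\mathcal Kf+i\omega f=-ie^{iqx}\big[\omega\varphi-(\omega-q\zeta'/2\pi)\,\tilde\varphi\big]$$

is bounded by $C|\zeta|$.

In case (a), iteration of (2.5) shows that $\varphi$ is smooth. Also $\zeta'=0$ on $\Sigma$, since otherwise $\nu_0$ would jump. Take $\tilde\varphi=\omega\varphi/(\omega-q\zeta'/2\pi)$ near $\Sigma$ and cut it off smoothly. Then $\mathcal R=0$ near $\Sigma$, while $|\zeta|$ is bounded below elsewhere.

In case (b), write $y=y_c+b\cos\vartheta$ on one strip. Then $\nu_0'\,dy$ is a smooth multiple of $d\vartheta$. The kernel is a smooth multiple of $\ln|y-y'|$ plus a smooth function. The identity

$$\ln|\cos\vartheta-\cos\vartheta'|=-\ln2-2\sum_{n\ge1}n^{-1}\cos n\vartheta\cos n\vartheta'$$

shows that the logarithm gains one Sobolev derivative in $\vartheta$. A smooth factor does not affect this, as one sees by expanding it in a Fourier series. The other strips contribute smooth functions.

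By iteration, $\varphi$ is a smooth even function of $\vartheta$. It is therefore smooth in $y$ on the closed strip [18]. Let $\tilde\varphi$ be any smooth extension. We have

$$\mathcal Kf=V*\{f,\nu_0\}-\{f,V*\nu_0\}-\{f,U\}. \tag{A1}$$

The first two terms form a commutator, which is a pseudodifferential operator of order $-1$ acting on $\nu_0$. Such operators map $C^{1/2}$ to $C^{3/2}$ [19]. So $\mathcal R$ is in $C^{3/2}$ and vanishes on the strips. Hence $|\mathcal R|\le C\,\mathrm{dist}(y,\Sigma)^{3/2}\le C|\zeta|$. ∎

## Appendix B: Evaluation of the commutators

Let $\Pi$ project on the lowest Landau level. Then $\Pi e_k\Pi=\gamma_k\Theta_k$ with $\gamma_k=e^{-\epsilon^2k^2/4}$. The $\Theta_k$ are unitary and obey $\Theta_p\Theta_k=e^{i\epsilon^2p\wedge k/2}\Theta_{p+k}$. Their trace vanishes for $0<|k|<cM$ [14].

Let $\rho_k$ be $h$ times the second quantization of $\Theta_k$, and write $\nu(g)=\int g\nu$. Then $\hat\nu(e_k)=\gamma_k\rho_k$, $\|\rho_k\|\le A$, and

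$$d_{e_p}\rho_k=c_\epsilon(p,k)\,\rho_{k+p},\qquad c_\epsilon=-\frac2h\gamma_p\sin\frac{\epsilon^2p\wedge k}2. \tag{B1}$$

The classical counterpart of $d_f$ is the derivation $\partial_f\nu(g)=\nu(\{f,g\})$. It has the same form, with $c_0=-p\wedge k/2\pi$. Put $\tilde k=1+\epsilon|k|$.

**Pauli bound.** The operator $\Pi\delta_r\Pi=A^{-1}\sum_k\gamma_ke^{-ik\cdot r}\Theta_k$ is positive and of rank one. Its trace is $h^{-1}(1+O(e^{-c/\epsilon^2}))$. For fermions, the norm of a second-quantized operator is at most the one-body trace norm. Hence $0\le\hat\nu(r)\le1+C\epsilon$.

Apply the same bound to $\Theta_{k_0}\Pi\delta_r\Pi$ and use Parseval's identity in $r$. This gives $\sum_k\gamma_k^2\rho_{k+k_0}^\dagger\rho_{k+k_0}\le C$ for every $k_0$. Covering the plane by discs of radius $1/\epsilon$, we obtain

$$\sum_k\tilde k^{-3}\rho_k^\dagger\rho_k\le C. \tag{B2}$$

**Linear terms.** We have $|c_\epsilon|\le|p||k|$ and $|\gamma_kc_\epsilon-\gamma_{k+p}c_0|\le C\epsilon^2p^2k^2$. These give the second bound in (3.7), and

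$$\|d_f\hat\nu(W)-\hat\nu(\{f,W\})\|\le C\epsilon^2\|W\|_*.$$

Since $i[X(f),X(W)]=d_f\hat\nu(W)$, Eq. (3.8) follows from (3.6) and $\|\{f,W\}\|_{H^{1/2}}\le C\|W\|_*$. Likewise, for $j=1,2$, the operator $d_f^j\hat\nu(U)$ differs from its classical counterpart by $O(\epsilon^2)$.

**Quadratic terms.** The derivation $d_{e_p}$ sends $\sum_kb(k)\rho_{k+P}\rho_{-k}$ to a sum of the same form, with $P$ replaced by $P+p$ and $b$ replaced by

$$[c(p,k+P)-c(p,k)]\,b(k)-c(p,k)\,[b(k+p)-b(k)]. \tag{B3}$$

We start at $P=0$, with $b_\epsilon=V_k\gamma_k^2/2A$ and $c=c_\epsilon$ in the quantum case. In the classical case $b_0=V_k/2A$ and $c=c_0$. We extend $V_k$ smoothly through $k=0$. Below, constants may grow polynomially in the momenta $p$, which is harmless because $f$ is smooth.

Suppose that

$$\sum_{n\le2}\bar k^n|\nabla^nb|\le Cw,\qquad \bar k^{-1}|c|+|\nabla_kc|\le Cw',$$

where the weights are products of powers of $\epsilon$, $\bar k$ and $\tilde k$. By the mean value theorem, the coefficient $b^{(j)}$ after $j\le2$ steps is bounded by $Cw$ times one factor $w'$ per step. In the first step the first bracket of (B3) vanishes, so only one derivative of $c$ is needed. Direct differentiation gives the following weights.

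| Function | $b_0$ | $b_\epsilon$ | $b_\epsilon-b_0$ | $c_0,\ c_\epsilon$ | $c_\epsilon-c_0$ |
|---|---|---|---|---|---|
| Weight | $\bar k^{-1}$ | $\bar k^{-1}\tilde k^{-2}$ | $\epsilon$ | $1$ | $\epsilon\bar k$ |

Substituting $\hat\nu$ into the classical expression, with the factors kept in order, gives the coefficient $b_0^{(j)}\gamma_{k+P}\gamma_k$. This and $b_\epsilon^{(j)}$ are each at most $C\bar k^{-1}\tilde k^{-2}$. By multilinearity their difference is also at most $C\epsilon$.

Use the latter bound for $|k|\le1/\epsilon$ and the former otherwise. The difference is then at most $C\epsilon\tilde k^{-3}$. The Schwarz inequality and (B2) give the first bound in (3.7), and

$$\big\|d_f^j\hat{\mathcal E}-(\partial_f^j\mathcal E)[\hat\nu]\big\|\le C\epsilon,\qquad j=1,2. \tag{B4}$$

**Expansion about equilibrium.** Expand $(\partial_f^j\mathcal E)[\hat\nu]$ in powers of $\hat\nu-\nu_0$. Since $|b_0^{(j)}|\le C\bar k^{-1}$, the quadratic term has expectation $O(\Lambda)$. For the same reason, and because $\nu_0\in L^2$, the linear term has its coefficient in $H^1$. Its expectation is thus $O(\Lambda^{1/2})$.

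For $j=1$ we have $\partial_f\mathcal E=\int\nu\{f,U+V*\nu\}$. The constant term is

$$\int\nu_0\{f,\zeta\}=\int\{f,\min(\zeta,0)\}=0,$$

because $\nabla\zeta=0$ almost everywhere on $\Sigma$. The linear term is $-\int(\mathcal Kf)(\hat\nu-\nu_0)$. For $f\in\mathcal M$, write $\mathcal Kf=Jf+\mathcal R$, with $\mathcal R\in H^1$ and $|\mathcal R|\le C|\zeta|$. By (3.6), $\mathcal R$ contributes $O(\Lambda)$. This proves the first part of (3.9).

For $j=2$ the constant term is $-\Omega(f,\mathcal Kf)=Q(f)-\Omega(f,\mathcal R)$. Since $\mathcal R$ vanishes on $\Sigma$, we have $\Omega(f,\mathcal R)=\int_{\zeta<0}\{f,\mathcal R\}$. Let $\chi_t=\min(1,\max(-\zeta,0)/t)$. Then

$$\Big|\int\chi_t\{f,\mathcal R\}\Big|=\Big|\int\mathcal R\{f,\chi_t\}\Big|\le C\int_{-t<\zeta<0}|\nabla\zeta|\longrightarrow0\qquad(t\to0).$$

So $\Omega(f,\mathcal R)=0$. As $\Lambda\le C$, the second part of (3.9) follows.

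**Trial state.** Take the quasi-free state with one-body density matrix $n=\Pi\nu_0\Pi$, and put $\sigma_k=\hat\nu(e_k)-\nu_0(e_k)$. For $|k|\le1/\epsilon$, the trace rule for $\Theta_k$ gives

$$\langle\sigma_k\rangle=(\gamma_k^2-1)\,\nu_0(e_k)+O(e^{-c/\epsilon^2}).$$

The variance of $\sigma_k$ is at most $h^2\,\mathrm{Tr}[n\Theta_k^\dagger(1-n)\Theta_k]\le hA$. Since $1-\gamma_k^2\le\epsilon|k|$ and $\nu_0\in L^2$, these wavevectors contribute $O(\epsilon)$ to $\langle D(\hat\nu-\nu_0)\rangle$. Because $\zeta\in H^1$, they also contribute $O(\epsilon)$ to $\int\zeta(\langle\hat\nu\rangle-\nu_0)$.

For $|k|>1/\epsilon$ we use $\sum_k\sigma_k^\dagger\sigma_k\le C$, $V_k\le C\epsilon$ and $\sum_{|k|>1/\epsilon}|\zeta_k|^2\le C\epsilon^2$. Both contributions are again $O(\epsilon)$. Hence $\Lambda\le C\epsilon$. ∎
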